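# Metric Skip Lists in Optimal Work and Span

Claude

*Autonomous unpublished manuscript*

## Abstract

The metric skip list of Karger and Ruhl supports exact nearest neighbor search on point sets with a constant expansion rate, with no restriction on the aspect ratio. Ding, Garg, Gu and Sun recently gave its first parallel construction, which takes $O(n\log n)$ expected work and $O(\log^3 n)$ span with high probability.

We construct the same data structure, in the same model, in $O(n\log n)$ work and $O(\log n)$ span, both with high probability. Both bounds are optimal. Our algorithm first builds a hierarchy of overlapping balls, from which all points compute their finger lists independently. The hierarchy also answers $k$-nearest neighbor queries in $O(\log n+k)$ worst-case time, and it yields the $k$-NN graph in $O(n\log n+nk)$ work and $O(\log n)$ span with high probability.

| | Parallel cover tree [12] | Ding et al. [9] | **This paper** |
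|---|---|---|---|
| Assumptions | constant expansion, bounded aspect ratio | constant expansion | constant expansion |
| Construction work | $O(n\log n)$ expected | $O(n\log n)$ expected | $O(n\log n)$ *whp* |
| Construction span | $O(\log^3 n\log\log n)$ *whp* | $O(\log^3 n)$ *whp* | $O(\log n)$ *whp* |
| Nearest neighbor query | $O(\log n)$ | $O(\log n)$ expected | $O(\log n)$ worst case |

**Table 1.** Work-efficient parallel structures for exact nearest neighbor search in metric spaces.

## 1 Introduction

In nearest neighbor search (NNS), we preprocess $n$ points of a metric space so that the points closest to a query can be found quickly. An arbitrary metric may force a query to inspect every point, so fast algorithms need an assumption on the input. A standard one is a *constant expansion rate*: doubling the radius of a ball multiplies the number of points in it by at most a constant.

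Metric skip lists [16] and cover trees [2] were both designed for this setting. Gu et al. [12] parallelized cover trees under the further assumption of a bounded aspect ratio. Ding et al. [9] removed that assumption by parallelizing metric skip lists. To our knowledge, their $O(\log^3 n)$ span is the best known for a work-efficient construction. Sorting, the one-dimensional analogue of the problem, needs only $O(\log n)$ span in the same model [4]. Can a metric skip list be built as fast as one can sort? We show that it can.

The span in [9] is the product of three logarithmic factors: the depth of a divide-and-conquer recursion, the height of a dependence tree within each merge, and the length of a random walk. Removing two of these factors raises two difficulties.

The first is that the walk for one point reads the finger lists of other points, so points must wait for each other. We replace the walk by a scan of a *ball hierarchy*. This is a tree of balls whose populations decrease geometrically, and whose balls at each level cover the input with constant overlap. Once every ball is sorted by priority, a point obtains all of its finger lists by reading $O(\log n)$ array entries (Sec. 4).

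The second difficulty is building the hierarchy. It has $\Theta(\log n)$ levels, and a global barrier costs $\Theta(\log n)$ span under binary forking, so we can afford only a constant number of barriers. We therefore split the computation into small tasks, each responsible for one ball and one block of a random order. Going down the tree, balls shrink and blocks grow at the same rate, so the tasks stay small. One such pipeline, run on a sample, proposes the balls. A top-down pass with local synchronization removes redundant proposals, and a second pipeline distributes the points (Sec. 5). Together these give our main theorem.

**Theorem 1.1.** *Let $S$ be a set of $n$ points with a constant expansion rate. Its metric skip list, including all advance pointers, can be constructed in $O(n\log n)$ work and $O(\log n)$ span, both whp and in expectation. Both bounds are optimal. The construction also outputs an index that reports the $k$ nearest neighbors of $q$ in $O(\log n+k)$ worst-case time, for every $q$ such that $S\cup\{q\}$ has a constant expansion rate.*

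The skip list is exactly the one defined in [9], so the query algorithms given there apply to it unchanged. They take $O(k\log n)$ expected time. Our worst-case query bound uses the hierarchy, and the total space remains $O(n\log n)$ *whp*. Sec. 6 gives applications.

## 2 Preliminaries

As in [9], a bound $O(f(n))$ holds **with high probability** (*whp*) if, for every $a\ge1$, it holds with probability at least $1-n^{-a}$ with a hidden constant depending on $a$. The algorithm does not depend on $a$.

**Computational Model.** We use the model of [9]: binary fork-join with shared memory and an atomic test-and-set. *Work* is the number of instructions, and *span* is the length of the longest chain of dependent instructions. Evaluating a distance, drawing a random integer and allocating an uninitialized array take constant time. On $M$ items, parallel loops, prefix sums and filtering take $O(M)$ work and $O(\log M)$ span. Ranking the items by comparing all pairs takes $O(M^2)$ work and $O(\log M)$ span.

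A *task graph* is a DAG of polynomial size whose vertices are fork-join computations. We run it by letting the last predecessor to finish start each task, as in [4].

**Lemma 2.1.** *A task graph can be executed in work linear in its size plus the work of its tasks. Give each task a weight equal to its span plus $\log(2+\text{its degree})$. The execution has span $O(\log n+\text{maximum weight of a path})$.*

*Proof.* Each task has a *gate*, a balanced binary tree of test-and-set bits with one leaf per incoming edge. A parallel loop starts the sources. A finished task forks one thread per outgoing edge, and this thread climbs the successor's gate. At each internal node, the first thread to arrive stops and the second continues. The thread that passes the root runs the task. Every chain of forks thus follows a path of the DAG, and the matching joins add a constant factor. ∎

The graph may be generated on the fly, provided each gate is initialized before it is signaled. A task may also *abort*, meaning that it raises a flag and signals no successor. The flag is read after the final join.

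**Low-Expansion Metric Space.** Let $B(x,r)=\{p\in S:d(x,p)\le r\}$. The set $S$ has a **constant expansion rate** if, for an integer constant $c\ge2$ and some $1\le\rho=O(\log n)$,

$$|B(p,2r)|\le c\cdot\max\{\rho,|B(p,r)|\}\qquad\text{for all }p\in S,\ r>0. \tag{E}$$

Iterating gives $|B(p,2^er)|\le c^e\max\{\rho,|B(p,r)|\}$. The algorithm is given $c$ and $\rho$.

In [9, 16], the condition is stated only for balls with at least $\rho$ points. That form implies (E) when $\rho=1$. It also implies (E), with $\rho$ increased by $O(\log n)$, when at most $O(\log n)$ points are equidistant from any one point: enlarge $r$ until the ball first holds at least $\rho$ points. Some such convention on ties is needed for any subquadratic bound. Without one, the metric with a hidden pair at distance $1/2$ and all other distances $1$ qualifies with $\rho=3$. Its skip list reveals the pair, and finding the pair takes $\Omega(n^2)$ distance evaluations.

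**Probabilistic Tools.** Chernoff bounds hold for sampling without replacement [15]. We also use McDiarmid's inequality [18]: if $f$ is a function of $n$ independent variables, and changing one variable changes $f$ by at most $\lambda$, then $\Pr[f>\mathbb Ef+t]\le\exp(-2t^2/(n\lambda^2))$.

**Lemma 2.2.** *There is a procedure with worst-case work $O(n\log n)$ and span $O(\log n)$ that aborts with probability at most $n^{-3}$ and otherwise returns a uniformly random order of $S$.*

*Proof.* Take a table with $n$ rows and $K\ge30\ln n$ columns, where $K=O(\log n)$. Each point picks a random row and claims its first free entry by test-and-set. Abort if a row overflows, which has probability at most $n/K!$. Otherwise shuffle each row sequentially and concatenate the rows. The result is uniform by symmetry. ∎

**Notation.** Table 2 lists our parameters. They satisfy $4c^2K\le m_L<Qb/2$. In particular, $m_L=\Theta(\log n)$ and every $m_\ell$ is at least $4c^2\rho$. We assume that $n$ exceeds a suitable constant, since smaller inputs can be handled by brute force.

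| Symbol | Value | Role |
|---|---|---|
| $\alpha$ | any positive integer constant | size of a finger list |
| $b$ | $8c^7$ | ratio between levels |
| $\kappa$ | $b^2$ | bound on degrees and overlap |
| $K$ | $\lceil\max\{\rho,30\ln n\}\rceil$ | threshold for concentration |
| $Q$ | $8c^2K$ | sample rank that defines a radius |
| $L$ | largest integer with $Qb^L\le n$ | last level |
| $m_\ell$ | $n/(2b^\ell)$ | target population at level $\ell$ |

**Table 2.** Parameters.

## 3 Metric Skip Lists and Ball Hierarchies

### 3.1 The Structure of Metric Skip Lists

We recall the definition from [9, 16]. The input $s_1,\dots,s_n$ is in uniformly random order, called the *priority order*. Each point $p=s_i$ has an array $\mathcal F_p$ of **finger lists**. The *radius* of a list is the largest distance from $p$ to a member, or $0$ if the list is empty.

The first list is $\{s_{i+1},\dots,s_{\min\{i+\alpha,n\}}\}$. The remaining later points are considered in order. Whenever one is strictly closer to $p$ than the current radius, it replaces the farthest member, and the result is the next list. Ties for the farthest member are broken by any fixed rule. At the end, farthest members are deleted one at a time, giving further lists down to the empty list. Lists with $\alpha$ members are *full*, and the at most $\alpha$ others form the *tail*. After $s_j$ is considered, for $j\ge i+\alpha$, the radius is the $\alpha$-th smallest distance from $p$ to $s_{i+1},\dots,s_j$.

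Let $\mathcal F_q(r)$ be the first list of $q$ with radius at most $r$. A list of radius $r$ stores, for each member $q$, an **advance pointer** to $\mathcal F_q(r)$.

### 3.2 The Ball Hierarchy

A **ball hierarchy** is a rooted tree with levels $0,\dots,L$. Each node $v$ has a center $x_v\in S$ and a radius $R_v>0$. Its *core* is $B(x_v,R_v)$ and its *cluster* is $C_v=B(x_v,5R_v)$. We require three properties.

- **(H1)** A node $v$ has at most $\kappa$ children, and each child $u$ satisfies $d(x_u,x_v)+5R_u\le5R_v$.
- **(H2)** At level $\ell$, every core has at least $m_\ell$ points, and every cluster has at most $(b/2)m_\ell$ points.
- **(H3)** At each level, every point of $S$ lies in at least one core and in at most $\kappa$ clusters.

Thus clusters are nested along paths, the root's core is $S$, and level $\ell$ has at most $\kappa n/m_\ell=O(b^\ell)$ nodes. The hierarchy is *sorted* if every cluster is stored as an array in priority order.

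The procedure $\textit{Locate}(q)$ finds all nodes $v$ with $d(q,x_v)\le5R_v$. By (H1), this set is closed under taking parents, so it can be found by descending from the root. For $q\in S$, this takes $O(\log n)$ time by (H3).

For $p\in S$, the *home* of $p$ at level $\ell$ is the first level-$\ell$ node $v$ found by $\textit{Locate}(p)$ whose core contains $p$. We write $C_\ell(p)=C_v$ and $\tau_\ell(p)=2R_v$. Note that $\tau_0(p)$ is at least the diameter of $S$.

**Lemma 3.1.** *For all $p\in S$, and all levels for which the terms are defined:*

1. *$B(p,\tau_\ell(p))\subseteq C_\ell(p)$, and $m_\ell\le|B(p,\tau_\ell(p))|\le(b/2)m_\ell$;*
2. *$\tau_{\ell+1}(p)<\tau_\ell(p)$;*
3. *$C_{\ell+2}(p)\subseteq B(p,\tau_\ell(p))$.*

*Proof.* The ball $B(p,\tau_\ell(p))$ contains the core of the home and lies in its cluster, which gives (1). Part (2) follows because $(b/2)m_{\ell+1}<m_\ell$. For (3), we have $C_{\ell+2}(p)\subseteq B(p,4\tau_{\ell+2}(p))$. By (E), this ball has at most $c^2(b/2)m_{\ell+2}<m_\ell$ points, so it lies inside the concentric ball $B(p,\tau_\ell(p))$. ∎

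## 4 Algorithms on a Sorted Hierarchy

In this section we assume that a sorted hierarchy is given. We start with queries and then construct the skip list.

### 4.1 The Query Algorithm

> **Algorithm 1:** $\textit{NearestNeighbors}(q,k)$
> 1. Run $\textit{Locate}(q)$.
> 2. Let $v$ be a deepest node such that $d(q,x_v)\le2R_v$ and its level $\ell$ has $m_\ell\ge k$. If there is none, let $v$ be the root and $\ell=0$.
> 3. Return the $k$ points of $C_v$ closest to $q$, using linear-time selection.

**Theorem 4.1.** *Let $q$ be any point of the metric space, and let $\eta=\min_{p\in S}d(q,p)$. Algorithm 1 returns $k$ nearest neighbors of $q$ in $O(\log n+k+|B(q,3\eta)|)$ time. If $S\cup\{q\}$ has a constant expansion rate, this is $O(\log n+k)$.*

*Proof.* If $v$ is the root, then $C_v=S$. Otherwise the core of $v$ provides $k$ points within $3R_v$ of $q$, and $B(q,3R_v)\subseteq C_v$. So the answer is correct.

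Among the nodes that $\textit{Locate}$ finds at a level $j$, let $w$ have the largest radius. All their cores lie in $B(x_w,20R_w)$, which has at most $c^2(b/2)m_j$ points. By (H2) and (H3), there are at most $\kappa c^2b/2$ such nodes. Steps 1 and 2 therefore take $O(\log n)$ time.

Step 3 takes $O(m_\ell)$ time, which is $O(\log n+k)$ if $\ell=L$ or $m_{\ell+1}<k$. Otherwise, let $u$ be the level-$(\ell+1)$ home of a nearest neighbor of $q$. Since $u$ was not chosen, $2R_u<d(q,x_u)\le\eta+R_u$, so $R_u<\eta$. The core of $u$ then lies in $B(q,3\eta)$, and hence $m_\ell\le b\,|B(q,3\eta)|$.

Finally, the ball of radius $3\eta/4$ around $q$ in $S\cup\{q\}$ contains only $q$. If this set satisfies (E), then $|B(q,3\eta)|\le c^2\rho=O(\log n)$. ∎

### 4.2 Building the Finger Lists

**Theorem 4.2.** *Given a sorted hierarchy whose tree is independent of the priority order, the metric skip list can be built in $O(n\log n)$ work and $O(\log n)$ span whp.*

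We fix the tree, so all probabilities in this section refer to the priority order. First, every point finds its homes. Then every entry $p$ of every cluster checks whether the cluster belongs to a home of $p$, and if so records its position. These steps take $O(n\log n)$ work and $O(\log n)$ span.

Fix $p=s_i$. For $\ell<L$, let $e_\ell$ be the index of the $\alpha$-th point after $p$ that lies in $B(p,\tau_{\ell+1}(p))$, or $n$ if there is no such point. Put $e_{-1}=i$ and $e_L=n$. By Lemma 3.1(2), this sequence is nondecreasing. Define the **window**

$$W_\ell(p)=\{s_j\in C_\ell(p):i<j\le e_\ell\},\qquad X_\ell(p)=|W_\ell(p)|.$$

Since $B(p,\tau_{\ell+1}(p))\subseteq C_\ell(p)$, a scan of $C_\ell(p)$ from the position of $p$ finds both $e_\ell$ and the window in $O(1+X_\ell(p))$ time.

> **Algorithm 2:** $\textit{ScanFingers}(p)$
> 1. For $\ell=0,\dots,L$: scan $W_\ell(p)$, and feed its points with index above $e_{\ell-1}$ to the process of Sec. 3.1.
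> 2. Build the tail.

**Lemma 4.3.** *Algorithm 2 computes the finger lists of $p$ in $O(L+\sum_\ell X_\ell(p))$ time.*

*Proof.* Points are fed in priority order, so it suffices to show that no skipped point would change the current list. Nothing with index in $(e_{-1},e_0]$ is skipped, because $C_0(p)=S$. Suppose $\ell\ge1$ and $e_{\ell-1}<n$. After index $e_{\ell-1}$, the current list is full and has radius at most $\tau_\ell(p)$. A skipped point with index in $(e_{\ell-1},e_\ell]$ lies outside $C_\ell(p)$, so it is farther than $\tau_\ell(p)$ from $p$. ∎

**Lemma 4.4.** *For $\ell<L$, the variable $X_\ell(p)$ is stochastically dominated by a sum of $\alpha$ independent geometric variables with success probability $b^{-2}$. Moreover, $\sum_{\ell=0}^LX_\ell(p)=O(\log n)$ whp.*

*Proof.* Read the priority order cyclically, starting after $p$. This gives a uniformly random order of $S\setminus\{p\}$. Let $U_\ell=C_\ell(p)\setminus\{p\}$ and $A_\ell=B(p,\tau_{\ell+1}(p))\setminus\{p\}$. Let $Y_\ell$ be the position, within $U_\ell$, of the $\alpha$-th element of $A_\ell$. Then $X_\ell(p)\le Y_\ell$.

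Reveal $U_\ell$ one element at a time. Until $\alpha$ elements of $A_\ell$ have appeared, the next element is in $A_\ell$ with conditional probability at least

$$\frac{m_{\ell+1}-\alpha}{(b/2)m_\ell}\ge b^{-2}.$$

This proves the first claim.

The variable $Y_\ell$ depends only on which positions of $U_\ell$ are occupied by $A_\ell$. It is therefore independent of the internal order of $A_\ell$. By Lemma 3.1(3), $U_{\ell+3}\subseteq A_\ell$, so this internal order determines $Y_{\ell+3},Y_{\ell+6},\dots$. Hence the $Y_\ell$ within each residue class modulo 3 are mutually independent. Each of the three sums is dominated by a sum of at most $\alpha L$ independent geometric variables, and is $O(\log n)$ *whp* by a Chernoff bound. Finally, $X_L(p)\le(b/2)m_L=O(\log n)$. ∎

Running Algorithm 2 for all points in parallel thus takes $O(n\log n)$ work and $O(\log n)$ span *whp*. In particular, every point has $O(\log n)$ lists *whp*.

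### 4.3 Building the Advance Pointers

A binary search over all of $\mathcal F_q$ for every pointer would cost $O(n\log n\log\log n)$ work. We use the hierarchy to narrow the searches.

For $r$ at most the diameter of $S$, let $\operatorname{lev}_p(r)$ be the largest $\ell\le L$ with $r\le\tau_\ell(p)$. The *level* of a list of $p$ with radius $r$ is $\operatorname{lev}_p(r)$. In one pass over its lists, each point records their levels and where each level begins.

**Lemma 4.5.**

1. *If $d(p,q)\le r$, then $|\operatorname{lev}_p(r)-\operatorname{lev}_q(r)|\le2$.*
2. *The point $p$ has at most $X_\ell(p)$ full lists of level $\ell$, and their members lie in $W_\ell(p)$.*

*Proof.* (1) By symmetry, assume $\ell'=\operatorname{lev}_q(r)<\operatorname{lev}_p(r)=\ell$. Then

$$m_{\ell'+1}\le|B(q,r)|\le|B(p,2\tau_\ell(p))|\le c(b/2)m_\ell<b^2m_\ell,$$

so $\ell-\ell'\le2$.

(2) The members lie within $\tau_\ell(p)$ of $p$, and hence in $C_\ell(p)$. The newest member has index at most $e_\ell$, since otherwise $\ell<L$ and the radius would be at most $\tau_{\ell+1}(p)$. Different full lists have different newest members. ∎

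All pointers are computed in parallel. Consider a member $q$ of a list with radius $r$. By Lemma 4.5(1), we can find $\ell'=\operatorname{lev}_q(r)$ in constant time. Lists of $q$ with level less than $\ell'$ have radius above $r$, and those with level greater than $\ell'$ have radius below $r$. So $\mathcal F_q(r)$ is either a list of level $\ell'$ or the first list of a greater level. We binary search this range, which has at most $X_{\ell'}(q)+\alpha+1$ lists. The span is $O(\log n)$, and the next two lemmas bound the work.

**Lemma 4.6.** *For each $\ell<L$, $\sum_pX_\ell(p)^3=O(n)$ whp.*

*Proof.* Generate the priority order from independent uniform keys. Put $T=\lceil\log^2n\rceil$ and $f=\sum_p\min\{X_\ell(p),T\}^3$. By Lemma 4.4, $\mathbb Ef=O(n)$, and the truncation changes no term except with probability $n^{-\omega(1)}$.

The term for $p$ is determined by the next (at most) $T$ entries after $p$ in $C_\ell(p)$. Changing the key of $z$ affects this term only if $p=z$, or if $z$ is one of these entries before or after the change. Since $z$ lies in at most $\kappa$ clusters of level $\ell$, at most $2\kappa T+1$ terms change. So $f$ changes by $O(T^4)$, and McDiarmid's inequality gives $\Pr[f>\mathbb Ef+n]\le\exp(-\Omega(n/T^8))$. ∎

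**Lemma 4.7.** *Each point $p$ has $O(\log n/\log\log n)$ full lists of level at least $L-2$ whp.*

*Proof.* The newest member of such a list lies in $A=B(p,\tau_{L-2}(p))\setminus\{p\}$, and $|A|=O(\log n)$. Read $A$ in the cyclic order from $p$, and break distance ties by a fixed rule. When that member is read, it is among the $\alpha$ closest points read so far. The $t$-th point read has this property with probability $\min\{1,\alpha/t\}$. These events are independent, because the relative ranks in a uniform permutation are independent.

Their number has mean $\mu=O(\log\log n)$, and it is at least $y$ with probability at most $(e\mu/y)^y$. For $y=a\log n/\log\log n$, this is $n^{-\Omega(a)}$. ∎

*Proof of Theorem 4.2.* Only the work of the searches remains to be bounded. Each search costs $O(\log\log n)$ *whp*. By Lemma 4.7, tail lists and lists of level at least $L-2$ therefore cost $O(n\log n)$ in total.

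For the other lists, fix $\ell\le L-3$ and $\ell'$ with $|\ell-\ell'|\le2$, so that $\ell'<L$. By Lemma 4.5, the searches from level $\ell$ into level $\ell'$ cost at most a constant times

$$\sum_p\ \sum_{q\in W_\ell(p)}X_\ell(p)\bigl(1+X_{\ell'}(q)\bigr).$$

The terms with $X_{\ell'}(q)\le X_\ell(p)$ sum to at most $2\sum_pX_\ell(p)^3$. In every other term, $p$ is among the $X_{\ell'}(q)$ entries preceding $q$ in one of the at most $\kappa$ level-$\ell$ clusters containing $q$. Those terms sum to at most $2\kappa\sum_qX_{\ell'}(q)^3$. Both sums are $O(n)$ *whp* by Lemma 4.6, and there are $O(\log n)$ pairs $(\ell,\ell')$. ∎

## 5 Parallel Construction of the Hierarchy

**Theorem 5.1.** *Under (E), a sorted ball hierarchy whose tree is independent of the priority order can be built in $O(n\log n)$ work and $O(\log n)$ span whp.*

We present the algorithm in steps. Sec. 5.1 computes the sorted clusters of a known tree. Sec. 5.2 shows that a node can propose its children from $O(\log n)$ nearby sample points. Sec. 5.3 finds these samples for the top levels, and Sec. 5.4 turns the proposals into a tree. Sec. 5.5 combines the pieces. Each step checks the bounds it relies on and aborts if one fails, so that an unlucky attempt is cheap and can be repeated.

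### 5.1 Sorting the Clusters

The procedure $\textit{Route}$ takes a tree and an order of $S$. For each level $\ell$, it cuts the positions into consecutive *blocks* of length $b^\ell$, the last of which may be shorter. There is a task $(v,I)$ for every node $v$ and every block $I$ of the same level. The task lists, in order, the points of $C_v$ with position in $I$.

A root task tests a single point. Any other task $(u,I)$ waits for the at most $b$ tasks $(v,I')$ in which $v$ is the parent of $u$ and $I'\subseteq I$. It sequentially concatenates their lists and keeps the points of $C_u$. The *cost* of a task is one plus the total length of the lists it reads. When all tasks have finished, each node concatenates its lists using prefix sums.

**Lemma 5.2.** *Consider a tree of height at most $L$ that satisfies (H1) and (H3) and has $O(b^\ell)$ nodes at each level $\ell$. Then $\textit{Route}$ takes $O(n\log n)$ work and $O(\log n+\Gamma)$ span, where $\Gamma$ is the maximum cost of a path of tasks. If (H2) also holds, and the order is uniform and independent of the tree, then $\Gamma=O(\log n)$ whp.*

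*Proof.* Each level has $O(n)$ tasks, whose lists have total length at most $\kappa n$. Each list is read by at most $\kappa$ tasks, and all degrees are constant. Lemma 2.1 gives the first claim.

A path from a source is determined by its first block and its last node, so there are $O(n^2)$ such paths. Fix one, with clusters $C_0\supseteq C_1\supseteq\cdots$ and blocks $I_0\subseteq I_1\subseteq\cdots$. We have $|C_\ell|\le nb^{1-\ell}$ and $|I_\ell|\le b^\ell$. For a point $p$ and a position $i$, let $w(p,i)$ count the levels $\ell$ with $p\in C_\ell$ and $i\in I_{\ell+1}$. If $\pi(p)$ is the position of $p$, the path costs $O(L)+W$, where $W=\sum_pw(p,\pi(p))$.

If $w(p,i)\ge t\ge1$, then $i\in I_{\ell+1}$ and $p\in C_{\ell+t-1}$ for some $\ell$. At most $Lnb^{3-t}$ pairs $(p,i)$ satisfy this. Putting $a_{p,i}=2^{w(p,i)}-1$, we get

$$A:=\sum_{p,i}a_{p,i}\le\sum_{t\ge1}2^{t-1}Lnb^{3-t}=O(Ln).$$

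Any $j$ given points occupy $j$ given positions with probability at most $(n-j)!/n!\le(e/n)^j$. Expanding the product below therefore yields

$$\mathbb E\,2^W=\mathbb E\prod_p\bigl(1+a_{p,\pi(p)}\bigr)\le\sum_{j\ge0}\frac{A^j}{j!}\Bigl(\frac en\Bigr)^j=\exp(eA/n)=n^{O(1)}.$$

Markov's inequality and a union bound over the paths finish the proof. ∎

### 5.2 Proposing Children from a Sample

Draw a fresh uniform *auxiliary order* $z_1,\dots,z_n$ of $S$. All ties in the construction of the tree are broken by this order.

Consider an interval $I$ of positions and a ball $B$ centered in $S$. Let $X$ count the points of $B$ with position in $I$, and let $\mu=|I||B|/n$. The order is **typical** if, for all such $I$ and $B$,

$$X\le2\max\{\mu,K\}\qquad\text{and}\qquad\mu\le2\max\{X,K\}. \tag{T}$$

There are at most $n^4$ pairs $(I,B)$. By Chernoff bounds, each violates (T) with probability at most $2e^{-K/4}$. So the order is typical with probability at least $1-n^{-3}$.

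Let $Z_\ell$ consist of the first $Qb^\ell$ points. For $x\in S$, let $\delta_\ell(x)$ be the $Q$-th smallest distance from $x$ to the points of $Z_\ell$. This value is positive and nonincreasing in $\ell$, and the triangle inequality gives

$$\delta_\ell(y)\le\delta_\ell(x)+d(x,y). \tag{1}$$

The *inner ball* of $x$ at level $\ell$ is $B(x,\delta_\ell(x)/4)$.

**Lemma 5.3.** *If the order is typical, the following hold for all $x,y\in S$.*

1. *$|B(x,\delta_\ell(x))|\ge m_\ell$, and $|B(x,2^e\delta_\ell(x))|\le4c^{e+1}m_\ell$ for integers $e\ge0$.*
2. *A level-$\ell$ inner ball has at least $m_\ell/c^2$ points, of which at least $K$ are in $Z_\ell$.*
3. *If $y$ is a nearest point to $x$ in $Z_\ell$, then $d(x,y)\le\delta_\ell(y)$.*
4. *If $\ell<L$ and $d(x,y)\le9\delta_\ell(x)$, then $\delta_{\ell+1}(y)\le\delta_\ell(x)/4$.*

*Proof.* We apply (T) to the positions of $Z_\ell$, for which $\mu=Q|B|/(2m_\ell)$.

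(1) The ball $B(x,\delta_\ell(x))$ has $X\ge Q>2K$, so $\mu\ge Q/2$ and it has at least $m_\ell$ points. The ball of half that radius has $X<Q$, so $\mu\le2Q$ and it has at most $4m_\ell$ points. Now apply (E).

(2) By (E) and part (1), the inner ball $B$ satisfies $m_\ell\le c^2\max\{\rho,|B|\}$. Since $c^2\rho<m_\ell$, we get $|B|\ge m_\ell/c^2$. Then $\mu\ge4K$, and so $X\ge2K$.

(3) Suppose $r=d(x,y)>\delta_\ell(y)$. The ball $B(x,r/2)$ has $X=0$, so $\mu\le2K$ and it has at most $m_\ell/(2c^2)$ points. By (E), $|B(x,2r)|\le m_\ell/2$. But this ball contains $B(y,\delta_\ell(y))$, contradicting part (1).

(4) Otherwise $B(x,\delta_\ell(x))\subseteq B(y,64\delta_{\ell+1}(y))$, and part (1) gives $m_\ell\le4c^7m_{\ell+1}=m_\ell/2$. ∎

Two points $x,y$ **conflict** at level $\ell$ if $d(x,y)\le(\delta_\ell(x)+\delta_\ell(y))/4$. By inequality (1), a conflict implies $d(x,y)\le\min\{\delta_\ell(x),\delta_\ell(y)\}$. Points that do not conflict have disjoint inner balls. For a typical order, Lemma 5.3(2) therefore gives a packing bound.

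> **(P)** If the level-$\ell$ inner balls of some pairwise non-conflicting points lie in a set of size $M$, then there are at most $c^2M/m_\ell$ such points.

For $\ell<L$, the **local sample** of $x$ is $\Lambda_\ell(x)=Z_{\ell+1}\cap B(x,10\delta_\ell(x))$. The following procedure uses it to propose children.

> **Algorithm 3:** $\textit{Candidates}(x,\ell)$, given $\delta=\delta_\ell(x)$ and $\Lambda=\Lambda_\ell(x)$
> 1. Abort unless $Q\le|\Lambda|\le4c^5bQ$.
> 2. While $\Lambda\cap B(x,9\delta)$ has an unmarked point:
>    - Let $w$ be the first such point, and let $\delta'$ be the $Q$-th smallest distance from $w$ to $\Lambda$.
>    - Abort if $\delta'>\delta/4$, if $|\Lambda\cap B(w,\delta'/4)|<K$, or if there are already $\kappa$ candidates.
>    - Output $w$ as a candidate, and mark $\Lambda\cap B(w,\delta')$.

**Lemma 5.4.** *Algorithm 3 takes $O(K^2)$ work and $O(\log K)$ span, and $\delta'=\delta_{\ell+1}(w)$ for every candidate $w$. If the order is typical, it does not abort.*

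*Proof.* There are $O(1)$ iterations, each ranking $O(K)$ distances. We have $B(w,\delta/4)\subseteq B(x,10\delta)$. So if either of $\delta'$ and $\delta_{\ell+1}(w)$ is at most $\delta/4$, the two are equal.

Now let the order be typical. The definition of $\delta$ gives $|\Lambda|\ge Q$. By Lemma 5.3(1), $|B(x,10\delta)|\le4c^5m_\ell$, so (T) gives the upper bound on $|\Lambda|$. The first two tests in the loop pass by Lemma 5.3(4) and (2). A point that conflicts with a candidate is marked by it, so the candidates do not conflict at level $\ell+1$. Their inner balls lie in $B(x,10\delta)$, and by (P) there are at most $4c^7b<\kappa$ of them. ∎

### 5.3 A Work-Inefficient Pipeline for the Top Levels

We next compute the candidates of every possible center in the top levels. The method has polylogarithmic overhead in work, so we apply it only to a short prefix of the auxiliary order.

Let $\beta=b^g$ be the smallest power of $b$ that is at least $K$. Let $J$ be the largest integer with $N:=Q\beta^J\le n/K^8$, and put $h=Jg$. Then $\beta=\Theta(K)$, $|Z_h|=N$, and

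$$m_h=\frac{Qn}{2N}=O(K^{10}),\qquad 0<L-h=O(\log\log n). \tag{2}$$

**Lemma 5.5.** *There is a procedure with worst-case work $O(n)$ and span $O(\log n)$ that either aborts, or computes $\delta_\ell(x)$ and $\textit{Candidates}(x,\ell)$ for all $\ell<h$ and $x\in Z_\ell$. If the order is typical, it does not abort.*

*Proof.* We descend $g$ levels at a time, in stages $j=0,\dots,J-1$. For $x\in Z_{jg}$, put $D_j(x)=B(x,10\delta_{jg}(x))$. A point $y\in Z_{(j+1)g}$ is *assigned* to its nearest point in $Z_{jg}$.

*Tasks.* In stage $j$, cut the first $N$ positions into blocks of length $Q\beta^{j+1}$, numbered from $0$. Block $0$ holds $Z_{(j+1)g}$. There is a task $(j,x,a)$ for each $x\in Z_{jg}$ and each block number $a$. Its *input* is the set of points of $D_j(x)$ in block $a$. It waits for the following tasks.

- If $j\ge1$, it waits for the $\beta$ tasks $(j-1,x',a')$ in which $x$ is assigned to $x'$ and $\lfloor a'/\beta\rfloor=a$. Each supplies one piece of the input.
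- If $a\ge1$, it waits for $(j,x,\lfloor a/\beta\rfloor)$. Hence it runs after $(j,x,0)$ and can read that task's results.

The in-degrees are known in advance, so all gates are initialized at the start. Tasks of stage $0$ compute $\delta_0(x)$ and their inputs directly. A task aborts if its input has more than $4c^5Q\beta$ points. For a typical order this does not happen, by Lemma 5.3(1) and (T).

*The task $(j,x,0)$.* Write $\delta=\delta_{jg}(x)$. The task finds the points $y$ within distance $\delta$ of $x$ that are assigned to $x$. It can do so because any point of $Z_{jg}$ at least as close to $y$ as $x$ lies within $2\delta$ of $x$, and so is in the input. For a typical order, Lemma 5.3(3) shows that no assigned point is missed.

For each such $y$, the task aborts unless its input has at least $Q$ points of $Z_{jg+1}$ within $\delta/4$ of $y$. For a typical order, this test passes by Lemma 5.3(4). If it passes, then for $jg<\ell\le(j+1)g$ we have $\delta_\ell(y)\le\delta/4$, and hence

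$$B(y,10\delta_\ell(y))\subseteq D_j(x).$$

From its input alone, the task can thus compute these values $\delta_\ell(y)$, the sets $\Lambda_\ell(y)$ for $jg<\ell<(j+1)g$, and $\Lambda_{jg}(x)$.

*Forwarding.* If $j<J-1$, every task $(j,x,a)$, including $a=0$, does the following for each point $y$ found above. It filters its input by $D_{j+1}(y)$ and hands the result to $(j+1,y,\lfloor a/\beta\rfloor)$. Since $D_{j+1}(y)\subseteq D_j(x)$, induction shows that every task that runs has the correct input, whether or not the order is typical. For a typical order, all tasks run and all required local samples are computed.

*Cost.* An input has $O(K^2)$ points. Using all-pairs ranking for each of the $O(K^2)$ points $y$ and each of the $g\le K$ levels, a task takes $O(K^7)$ work and $O(\log K)$ span. Its degree is $O(K^2)$. There are at most $JN\le KN$ tasks, so the total work is $O(n)$.

Let $\operatorname{dig}(a)$ be the number of base-$\beta$ digits of $a$, with $\operatorname{dig}(0)=0$. The quantity $2j+\operatorname{dig}(a)$ lies in $[0,2J]$ and strictly increases along both kinds of edges. Every path thus has at most $2J+1$ tasks. By Lemma 2.1, the span is $O(\log n+J\log K)=O(\log n)$.

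Finally, abort if any required local sample is missing. Otherwise, run Algorithm 3 on all $O(N)$ pairs $(x,\ell)$ in parallel. ∎

### 5.4 Growing the Tree

Nearby nodes may propose nearly the same children, and accepting all of them would let the overlap grow at every level. We resolve such conflicts in a constant number of local rounds per level.

A level-$\ell$ node $v$ has a center $x_v\in Z_\ell$. We put $\delta_v=\delta_\ell(x_v)$ and $R_v=8\delta_v$. Two nodes $u,v$ of the same level are **neighbors** if $d(x_u,x_v)\le12(\delta_u+\delta_v)$. In particular, each node is its own neighbor. Each node has a list of its neighbors, and a color in $\{1,\dots,\kappa\}$ that no other neighbor shares. The root has center $z_1$ and color $1$.

Every node $v$ at a level $\ell<L$ performs the rounds below. Each round is a task, and round $r\ge1$ waits for round $r-1$ of all neighbors of $v$.

> **Algorithm 4:** $\textit{Grow}(v)$
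> - **Round $0$.** Obtain $\textit{Candidates}(x_v,\ell)$.
> - **Round $r$, for $1\le r\le\kappa$.** If $v$ has color $r$, go through its candidates. Accept one as a child unless it conflicts, at level $\ell+1$, with an existing child of a neighbor of $v$. Give a new child the smallest color not used by its existing neighbors. Abort if there is no such color.
> - **Round $\kappa+1$.** Compute each child's neighbor list from the children of the neighbors of $v$. Abort if a list has more than $\kappa$ entries. Initialize the children's gates.
> - **Round $\kappa+2$.** Start round $0$ of the children.

**Lemma 5.6.** *For any auxiliary order, the nodes created satisfy (H1), the centers within a level do not conflict, and level $\ell$ has at most $8c^2b^\ell$ nodes. For a typical order, Algorithm 4 does not abort, and the tree also satisfies (H2) and (H3).*

*Proof.* A child $u$ of $v$ has $d(x_u,x_v)\le9\delta_v$ and $\delta_u\le\delta_v/4$. This gives (H1), since $9\delta_v+40\delta_u\le40\delta_v$. If $u,u'$ are neighbors with parents $v,v'$, then

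$$d(x_v,x_{v'})\le9(\delta_v+\delta_{v'})+12(\delta_u+\delta_{u'})\le12(\delta_v+\delta_{v'}).$$

So the parents are neighbors, and by induction the neighbor lists are complete.

Distinct neighboring parents have different colors. The waiting rule makes the one with the smaller color finish accepting children before the other begins. Each candidate is thus compared with every existing node that would be its neighbor, including every node it conflicts with. It follows that the new coloring is proper and that no two accepted centers conflict. The wait before round $\kappa+2$ ensures that the gates of all of a child's neighbors exist before the child starts.

The inner balls at level $\ell\ge1$ are disjoint, and Algorithm 3 has checked that each holds at least $K$ points of $Z_\ell$. So level $\ell$ has at most $Qb^\ell/K=8c^2b^\ell$ nodes.

Now let the order be typical. Property (H2) follows from Lemma 5.3(1), since $C_v\subseteq B(x_v,64\delta_v)$ and $4c^7=b/2$.

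Among the neighbors of a node, let $w$ maximize $\delta_w$. All their inner balls lie in $B(x_w,64\delta_w)$. By Lemma 5.3(1) and (P), there are at most $4c^9\le\kappa$ of them, so Algorithm 4 does not abort. Similarly, among the nodes of one level whose clusters contain a given point, let $w$ maximize $\delta_w$. Their inner balls lie in $B(x_w,128\delta_w)$, so there are at most $4c^{10}\le\kappa$ of them.

It remains to show that every $p\in S$ lies in a core at every level. At level $0$, let $y$ be the nearest point to $p$ in $Z_0$. Since $|Z_0|=Q$, we have $d(y,z_1)\le\delta_0(z_1)$. Lemma 5.3(3) and inequality (1) then give $d(p,z_1)\le3\delta_0(z_1)$.

Suppose next that $p$ is in the core of a level-$\ell$ node $v$, and let $y$ be its nearest point in $Z_{\ell+1}$. By Lemma 5.3(4), $d(p,y)\le\delta_{\ell+1}(p)\le\delta_v/4$, so $y\in B(x_v,9\delta_v)$. Some candidate $w$ of $v$ therefore marks $y$, and $d(y,w)\le\delta_{\ell+1}(w)$. This candidate is either accepted or conflicts with an accepted node. In both cases, some node $u$ of level $\ell+1$ has $d(w,x_u)\le\delta_u$. By Lemma 5.3(3) and inequality (1),

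$$d(p,x_u)\le\delta_{\ell+1}(y)+\delta_{\ell+1}(w)+\delta_u\le(4+2+1)\delta_u<R_u.\qquad∎$$

### 5.5 The Construction Algorithm

> **Algorithm 5:** One attempt to build the tree. It stops after any step in which a task aborts or a check fails.
> 1. Draw the auxiliary order, and tabulate the candidates for levels $\ell<h$ (Lemma 5.5).
> 2. Run $\textit{Grow}$ on levels $0,\dots,h-1$, reading candidates from the table.
> 3. Check (H3) on levels $0,\dots,h$ by running $\textit{Locate}$ for every point.
> 4. Draw another fresh order, run $\textit{Route}$ with it, and check (H2) on levels $0,\dots,h$.
> 5. Resume $\textit{Grow}$ on levels $h,\dots,L-1$. In round $0$, a node filters its local sample out of its cluster and runs Algorithm 3. In round $\kappa+1$, it also filters out its children's clusters and checks (H2) for them.
> 6. Check (H3) on all levels.

Two cutoffs limit the cost of an unlucky attempt. In Steps 3 and 6, $\textit{Locate}$ aborts as soon as it finds more than $\kappa$ nodes at one level. In Step 4, each task first adds its own cost to the largest value recorded by a predecessor. It records the sum, and aborts if the sum exceeds $\gamma\log n$. By Lemma 5.2, we can choose the constant $\gamma$ so that this has probability at most $n^{-3}$ for any tree satisfying (H1)–(H3).

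*Proof of Theorem 5.1.* We first show that an attempt takes $O(n\log n)$ work and $O(\log n)$ span in the worst case.

For Step 1, this follows from Lemmas 2.2 and 5.5. In Step 2, every task has constant cost and degree, and a path contains at most $\kappa+3$ tasks per level. There are $O(n)$ tasks by Lemma 5.6, so Lemma 2.1 gives the bounds. Steps 3 and 6 take $O(\log n)$ time per point. Step 4 is bounded by Lemma 5.2 and the cutoff. The hypotheses of that lemma hold by Lemma 5.6 and Step 3.

In Step 5, a level-$\ell$ node does $O(m_\ell+K^2)$ work, because the size of its cluster has been checked. The total is

$$\sum_{\ell\le L}O(b^\ell)(m_\ell+K^2)=O(nL+K^2n/Q)=O(n\log n).$$

By (2), this step has $O(\log\log n)$ levels, and each task has span $O(\log\log n)$. Including the start-up, its span is $O(\log n)$.

An attempt that finishes has produced a ball hierarchy, since (H1) always holds and (H2) and (H3) were checked. An attempt does finish if both orders are generated, the auxiliary order is typical, and the cutoff in Step 4 is not reached. It therefore fails with probability at most $4n^{-3}\le1/n$. We repeat with fresh randomness until an attempt succeeds. More than $a$ attempts are needed with probability at most $n^{-a}$.

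The resulting tree is a function of the metric and the fresh orders, so it is independent of the priority order. One more run of $\textit{Route}$, with the priority order and no cutoff, sorts the clusters within the claimed bounds by Lemma 5.2. ∎

*Proof of Theorem 1.1.* The *whp* bounds follow from Theorems 5.1 and 4.2, and the query bound from Theorem 4.1. The number of attempts has constant expectation, and all later steps have polynomial worst-case cost. So the construction bounds also hold in expectation.

For optimality, take equally spaced points on a line, perturbed slightly so that all distances are distinct. This set satisfies (E). For $j>i+\alpha$, the point $s_j$ creates a new finger list of $s_i$ with probability $\alpha/(j-i)$. The output thus has expected size $\Omega(n\log n)$. Writing even $n$ words takes $\Omega(\log n)$ span under binary forking. ∎

## 6 Applications

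**Bichromatic Closest Pair.** Let $P_1$ and $P_2$ have $n$ points each. Suppose that $P_1$, and $P_1\cup\{q\}$ for every $q\in P_2$, satisfy (E). We build the hierarchy on $P_1$, query all points of $P_2$ in parallel, and take the minimum. This finds the closest pair in $O(n\log n)$ work and $O(\log n)$ span *whp*, compared with $O(\log^3n)$ span in [9].

**$k$-NN Graph Construction.** The bounds in [9] are $O(kn\log k\log n)$ expected work and $O(\log^3n)$ span *whp*.

**Corollary 6.1.** *Under (E), the $k$-NN graph of $S$ can be built in $O(n\log n+nk)$ work and $O(\log n)$ span whp.*

*Proof.* Let $\ell$ be the deepest level with $m_\ell\ge k+1$, or $0$ if there is none. By Lemma 3.1(1), the $k$ nearest neighbors of $p$ lie in $C_\ell(p)$, which has $M=O(k+\log n)$ points. It suffices to select from $M$ distances, with ties broken by index, in $O(M)$ work and $O(\log n)$ span.

If $\log^3M\le\log n$, use Cole's deterministic algorithm [8]. It takes $O(M)$ work and $O(\log M\log^*M)$ time on an EREW PRAM, and hence $O(\log^3M)$ span here.

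Otherwise, use sampling as in [11]. Draw $\lceil\sqrt M\rceil$ of the remaining items independently, and rank them by comparing all pairs. Keep the items between the two samples whose ranks are $M^{3/8}$ below and above the target's expected rank, treating ranks outside the sample as $\pm\infty$. By Chernoff bounds, the target is kept and only an $O(M^{-1/8})$ fraction of the items remains, except with probability $\exp(-M^{\Omega(1)})=n^{-\omega(1)}$. A failed round is detected by counting and is repeated. Within five rounds at most $\sqrt M$ items remain, and we rank these directly. ∎

## 7 Related Work

**NNS Algorithms.** The closest work is that of Ding et al. [9], whose model and data structure we adopt. The structure, the expansion condition and the suggestion to store pointers between lists are due to Karger and Ruhl [16]. Other sequential structures include navigating nets [17], net-trees [13] and cover trees [2, 10]. Logarithmic query time was already known sequentially. For example, Hildrum et al. [14] achieve it with high probability in linear space, and an $O(\log n+k)$ bound is stated in [17]. Our contribution to queries is to obtain such a bound from a work-efficient construction with logarithmic span.

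For Euclidean inputs, Callahan [5] gave an optimal PRAM algorithm for all nearest neighbors, and Blelloch and Dobson [3] gave parallel algorithms for bounded expansion and aspect ratio. Oh and Shin [19] build well-separated pair decompositions of doubling metrics in a constant number of MPC rounds, using $O(n\log^3n)$ total space. Their exact $k$-NN algorithm is restricted to Euclidean space.

**Techniques.** Several ingredients adapt earlier ideas. Karger and Ruhl [16] showed that random samples inherit low expansion, and [14] searches a hierarchy of samples. Choosing the radii of a net by population resembles the density nets of Chan et al. [6]. Deriving neighbor lists from those of the parents is standard for net-trees [13]. The waiting rule of Algorithm 4 is Awerbuch's local synchronizer [1], implemented with test-and-set as in [4]. The pipelines in Secs. 5.1 and 5.3 are inspired by pipelined sorting and by sample sorting on butterfly-like networks [7, 20].

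## 8 Conclusion

Under a constant expansion rate, a metric skip list can be built in $O(n\log n)$ work and $O(\log n)$ span *whp*, and neither bound can be improved. Sorted clusters remove the dependence between the finger lists of different points, and local synchronization removes the barriers between levels.

The result is asymptotic. The hidden constants are large powers of $c$, and we have not tried to reduce them. The algorithm also needs valid upper bounds on $c$ and $\rho$, since otherwise every attempt may abort. We leave open whether logarithmic span is possible without test-and-set, and whether the hierarchy can support the parallel updates asked for in [9].

## References

[1] B. Awerbuch. Complexity of network synchronization. *J. ACM*, 1985.

[2] A. Beygelzimer, S. Kakade, J. Langford. Cover trees for nearest neighbor. *ICML*, 2006.

[3] G. E. Blelloch, M. Dobson. Parallel nearest neighbors in low dimensions with batch updates. *ALENEX*, 2022.

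[4] G. E. Blelloch, J. T. Fineman, Y. Gu, Y. Sun. Optimal parallel algorithms in the binary-forking model. *SPAA*, 2020. arXiv:1903.04650.

[5] P. B. Callahan. Optimal parallel all-nearest-neighbors using the well-separated pair decomposition. *FOCS*, 1993.

[6] T.-H. H. Chan, M. Dinitz, A. Gupta. Spanners with slack. *ESA*, 2006.

[7] R. Cole. Parallel merge sort. *SIAM J. Comput.*, 1988.

[8] R. Cole. An optimally efficient selection algorithm. *Inf. Process. Lett.*, 1988.

[9] X. Ding, R. Garg, Y. Gu, Y. Sun. Parallel metric skip lists and nearest neighbor search. *SPAA*, 2026. arXiv:2606.03129.

[10] Y. Elkin, V. Kurlin. A new near-linear time algorithm for k-nearest neighbor search using a compressed cover tree. *ICML*, 2023.

[11] R. W. Floyd, R. L. Rivest. Expected time bounds for selection. *Commun. ACM*, 1975.

[12] Y. Gu, Z. Napier, Y. Sun, L. Wang. Parallel cover trees and their applications. *SPAA*, 2022.

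[13] S. Har-Peled, M. Mendel. Fast construction of nets in low-dimensional metrics and their applications. *SIAM J. Comput.*, 2006.

[14] K. Hildrum, J. Kubiatowicz, S. Rao. Another way to find the nearest neighbor in growth-restricted metrics. Technical Report UCB/CSD-03-1267, 2003.

[15] W. Hoeffding. Probability inequalities for sums of bounded random variables. *J. Amer. Statist. Assoc.*, 1963.

[16] D. R. Karger, M. Ruhl. Finding nearest neighbors in growth-restricted metrics. *STOC*, 2002.

[17] R. Krauthgamer, J. R. Lee. Navigating nets: simple algorithms for proximity search. *SODA*, 2004.

[18] C. McDiarmid. On the method of bounded differences. *Surveys in Combinatorics*, 1989.

[19] E. Oh, H. Shin. Fully scalable MPC algorithms for WSPD in doubling and Euclidean spaces. *ESA*, 2026. arXiv:2607.03811.

[20] J. H. Reif, L. G. Valiant. A logarithmic time sort for linear size networks. *J. ACM*, 1987.
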